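# Interfaces over a random substrate: from positive free energy to localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study effective interface models in dimension $d\ge2$ interacting with an i.i.d. substrate. The class includes non-convex gradient fields and the membrane model, with pinning, walls or selective solvents. We prove that positive quenched free energy always implies localization at every site, uniformly in the volume, and we find the order of the tails. We also show that arbitrarily weak pinning localizes every gradient field with an even potential of power growth. The proofs combine an induction on scales with the chessboard estimate and use no FKG inequality.

## 1 Introduction and results

### 1.1 The model

An interface attracted by a substrate is *thermodynamically localized* when the attraction raises its free energy. It is *pathwise localized* when its height at each site stays tight as the volume grows. The first property concerns spatial averages, and deducing the second from it has so far required special structure. We refer to [Ve06] for background.

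Fix integers $d\ge2$, $m\ge1$ and a real $p\ge1$, with $(m,p)\ne(d,1)$. Distances are in the supremum norm, and $A^\rho$ is the set of sites within distance $\rho$ of $A$. The *stencil* at $x$ is $\square_x=x+\{0,\dots,m\}^d$. With $\mathcal P$ the space of polynomials of degree less than $m$, put
$$e_x(\varphi)=\min_{P\in\mathcal P}\sum_{y\in\square_x}|\varphi_y-P(y)|^p .$$
This is comparable to the sum of $|\nabla^\alpha\varphi|^p$ over the differences of order $m$ inside $\square_x$.

The interaction is a Borel function $U$ of the heights in $\square_0$, invariant under the addition of constants. Its translates $U_x$ satisfy
$$c_0^{-1}e_x\le U_x\le c_0(1+e_x).\tag{1}$$
We assume one of the following:

* **(A)** $m=1$, and $U$ is invariant under the coordinate reflections of the unit cube;
* **(B)** $U$ is convex and even.

Case (A) contains, up to an additive constant, every Hamiltonian $\sum_{x\sim y}V(\varphi_x-\varphi_y)$ with $V$ even, Borel and $|t|^p/C-C\le V(t)\le C(1+|t|^p)$. Case (B) with $m=p=2$ contains the membrane model, since $\sum_x(\Delta\varphi)_x^2=\sum_{i,j}\sum_x(\nabla_i\nabla_j\varphi)_x^2$ for finitely supported $\varphi$.

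Let $I$ be $\mathbb R$ or $[0,\infty)$. The *substrate* is an i.i.d. family $(\nu_x,X_x,\zeta_x)$, with expectation $\mathbb E$, where $\nu_x$ is a measure on $I$. We assume that $|\zeta_x|\le X_x$, that $\mathbb E\zeta_x\le0$, that $\mathbb Ee^{sX_x}<\infty$ for some $s>0$, and that
$$\nu_x\ge e^{-X_x}dt\ \text{ on }I,\qquad \nu_x([-1,1])\le e^{X_x},$$
$$\nu_x\le dt\ \text{ on }(1,\infty),\qquad \nu_x\le e^{\zeta_x}dt\ \text{ on }(-\infty,-1).$$
For i.i.d. centered $\omega_x$ with a two-sided exponential moment, this covers:

* *pinning*, $\nu_x=e^{(\beta\omega_x+h)\mathbf 1_{[-1,1]}(t)}dt$ or $\nu_x=dt+e^{\beta\omega_x+h}\delta_0$;
* *wetting*, where in addition negative heights are forbidden or penalized;
* the *co-membrane*, $\nu_x=e^{-2\beta(\omega_x+h)\mathbf 1_{t<0}}dt$ with $\beta,h\ge0$.

Write $H_D=\sum_{\square_x\cap D\ne\emptyset}U_x$ and $\nu_D=\bigotimes_{x\in D}\nu_x$. For a box $\Lambda$, that is, a product of integer intervals, define
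$$\mu_\Lambda(d\varphi)=Z_\Lambda^{-1}e^{-H_\Lambda(\varphi)}\nu_\Lambda(d\varphi),\qquad \varphi=0\text{ outside }\Lambda .$$
Let $Z^0_\Lambda$ be the partition function with each $\nu_x$ replaced by Lebesgue measure on $\mathbb R$. Throughout, a subscript $n$ stands for a cube of side $n$. The quenched free energy is
$$F=\limsup_{n\to\infty}n^{-d}\,\mathbb E\log(Z_n/Z_n^0).$$

### 1.2 Earlier results

#### 1.2.1 Homogeneous pinning

Localization by a weak potential was proved in [DMRR92] for the planar free field and in [DV00] for strictly convex interactions. Decay of correlations was obtained in [BB01, IV00]. Without pinning, Sellke [Se24] proved localization in $d\ge3$ for a large class of monotone potentials. We know of no pinning result for general non-convex $V$.

#### 1.2.2 Wetting

The free energy of the free field above an attractive wall was studied in [BDZ00, CV00], and [BDZ00] asked for pointwise bounds. Velenik [Ve09] proved them throughout the partial wetting regime. As in [BB01], the chessboard estimate shows there that a box without contacts is exponentially unlikely in its volume. The FKG inequality then controls the height.

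#### 1.2.3 Random substrates

For the free field, the free energy of the disordered models is analyzed in [CM13, GL18a, La17, GL18b, GL22]. Less is known about the paths. Above a hard wall, where FKG holds, Giacomin and Lacoin [GL18b] constructed an infinite-volume limit in the localized phase. Without a wall, for $d\ge3$ and close to criticality, they determined the height at all but a small fraction of the sites [GL22]. Gibbs states for that model appear among their open problems. In $d=1$, the renewal structure gives a detailed description [GT06].

#### 1.2.4 Membranes

Weak pinning gives the membrane model a positive free energy for all $d\ge2$ [Sa18]. Pathwise results for homogeneous $\delta$-pinning were proved for $d\ge5$ in [BCK17] and for $d\ge4$ in [Sc21]. We know of no proof of pathwise localization with a wall or with disorder in $d\ge2$.

### 1.3 New results

Set
$$\Psi(t)=\begin{cases}t^p&(mp<d),\\ t^p/(\log t)^{p-1}&(mp=d),\\ t^{d/m}&(mp>d),\end{cases}\qquad R(t)=\Psi(t)^{1/d}.$$
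The main theorem has the form of a chessboard bound, although $\mu_\Lambda$ need not be reflection positive.

**Theorem 1.** *Assume $F>0$. There exist $c>0$ and $t_0$ such that, for all $t\ge t_0$ and all finite $S\subset\mathbb Z^d$,*
$$\mathbb E\Big[\sup_\Lambda\mu_\Lambda\big(|\varphi_x|\ge t\text{ for all }x\in S\big)\Big]\le\exp\big(-c\,|S^{R(t)}|\big),$$
*where the supremum runs over all boxes. In particular, for every $x$,*
$$\mathbb E\Big[\sup_\Lambda\mu_\Lambda(|\varphi_x|\ge t)\Big]\le e^{-c\Psi(t)}.$$

*Remark 1.* For almost every substrate, the family $(\mu_\Lambda)$ is therefore tight. If $U$ is continuous, the conditional distributions depend continuously on the boundary condition. Every limit point as $\Lambda\uparrow\mathbb Z^d$ is then an infinite-volume Gibbs measure.

The single-site bound has the right order.

**Theorem 2.** *Assume $F>0$. There exist $C$ and $t_0$ such that*
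$$\mathbb E\,\mu_\Lambda(\varphi_x\ge t)\ge e^{-C\Psi(t)}$$
*whenever $t\ge t_0$ and $\operatorname{dist}(x,\Lambda^c)\ge CR(t)$.*

*Remark 2.* For the free field, $\Psi(t)=t^2$ when $d\ge3$ and $\Psi(t)=t^2/\log t$ when $d=2$. For the membrane model, $\Psi(t)$ is $t^2$ when $d\ge5$, $t^2/\log t$ when $d=4$, and $t^{d/2}$ when $d=2,3$. These tails hold in the whole phase $F>0$, with or without disorder and walls.

For gradient fields without a wall, any attraction suffices.

**Theorem 3.** *Assume (A), and let $\nu_x=dt+\gamma_x$ on $\mathbb R$, where $\gamma_x$ is a nonnegative measure on $[-1,1]$ that is not almost surely zero. Then $F>0$, so Theorems 1 and 2 apply.*

### 1.4 Open problems

* Our constants come from subadditivity. Their dependence on $F$ near the transition is not controlled.
* We prove nothing about uniqueness of the Gibbs measure or decay of correlations. In this generality one should expect further transitions inside the localized phase.
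* The upper bound in (1) excludes hard constraints on the gradients. It would be interesting to remove it.

## 2 Proofs

We attach to each cube an *excess*, which measures the volume and energy of the part of the interface that has left the substrate. If the excess has small density in a cube, then with high probability it has small density in the cube of half the size. This is a probabilistic form of the nondegeneracy lemma of Alt and Caffarelli [AC81], whose functional governs the large deviations of pinned interfaces [FS04]. The choice of a good shell is De Giorgi's slicing argument, used for non-convex Gibbs measures in [KL14]. Related inductions on scales appear in [Ru70, AS21].

We use two classical results. The first is Prékopa's theorem [Pr73]: marginals of log-concave functions are log-concave.

The second is the chessboard estimate [FILS78], [Bi09, Theorem 5.8]. Let $\mathbb T$ be the torus of side $L\in2\ell\mathbb N$. Let $\langle\cdot\rangle$ be a probability measure whose density, relative to an i.i.d. measure, is a product over unit cubes of a bounded reflection invariant weight. Let $f\ge0$ be a bounded function of the heights in $\{0,\dots,\ell\}^d$. Write $f^{\mathbb T}$ for the product of its $(L/\ell)^d$ images under repeated reflection in the faces of this cube. Then
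$$\langle f^{\mathbb T}\rangle\ge\langle f\rangle^{(L/\ell)^d}.\tag{2}$$

Constants $c,C$ depend only on $U$ and on the law of the substrate. Put $X(D)=\sum_{x\in D}X_x$, and define $\zeta(D)$ likewise. For a cube $Q$ of side $n$, let $\partial Q$ be its set of sites within distance $m$ of $Q^c$, and put
$$H^Q=\sum_{\square_x\subset Q}U_x,\qquad E_Q=\sum_{\square_x\subset Q}e_x,\qquad N_Q=E_Q+n^{-mp}\sum_Q|\varphi|^p .$$
Let $\kappa(n)$ be $1$, $(\log n)^{p-1}$ or $n^{mp-d}$ according as $mp<d$, $mp=d$ or $mp>d$.

A *$\rho$-cutoff* is a function $\chi:\mathbb Z^d\to[0,1]$ with $|\nabla^\alpha\chi|\le C\rho^{-|\alpha|}$ for $|\alpha|\le m$. By convolution, for every set $A$ there is one that equals $1$ on $A$ and vanishes outside $A^\rho$.

The following discrete Sobolev inequalities are standard.

**Lemma 1.** *Let $Q$ be a cube of side $n>m$.*

(a) *For $|\alpha|\le m$, $\sum|\nabla^\alpha\varphi|^p\le Cn^{(m-|\alpha|)p}N_Q$, the sum running over differences inside $Q$.*

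(b) *If $n$ is large and $S\subset Q$ has $|S|\ge n^d/2$, then $\sum_Q|\varphi|^p\le C(n^{mp}E_Q+\sum_S|\varphi|^p)$.*

(c) $\max_Q|\varphi|^p\le C\kappa(n)N_Q$.

(d) *For a $\rho$-cutoff $\chi$ with $\rho>m$, and any set $T$,*
$$\sum_{x\in T}e_x(\chi\varphi)\le C\sum_{x\in T^{2\rho}}\big(e_x(\varphi)+\rho^{-mp}|\varphi_x|^p\big).$$

*Proof.* Choose $P_Q\in\mathcal P$ so that every difference of $\varphi-P_Q$ of order less than $m$ has mean zero in $Q$. Iterating Poincaré's inequality gives
$$\sum|\nabla^\alpha(\varphi-P_Q)|^p\le Cn^{(m-|\alpha|)p}E_Q,$$
and the same bound holds with exponent $1$. For $P\in\mathcal P$, rescaling and compactness give
$$n^{|\alpha|}\max_Q|\nabla^\alpha P|\le Cn^{-d}\sum_Q|P|.$$
For large $n$ they also give this bound with the sum restricted to $S$. Parts (a) and (b) follow.

For (c), take nested cubes $Q_i\ni x$ whose sides $n_i$ grow geometrically from $m+1$ to $n$. Then
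$$|P_{Q_i}(x)-P_{Q_{i+1}}(x)|\le Cn_i^{m-d}\sum_{\square_y\subset Q_{i+1}}e_y^{1/p}.$$
If $mp\ne d$, apply Hölder's inequality to each term and sum. If $mp=d$, then $m<d$, and the sum over $i$ is at most
$$C\sum_y(1+|y-x|)^{m-d}e_y^{1/p}\le C(\log n)^{1-1/p}E_Q^{1/p}.$$
Also $|\varphi_x-P_{Q_0}(x)|^p\le CE_Q$ and $|P_Q(x)|^p\le Cn^{mp-d}N_Q$, which proves (c).

For (d), cover $T$ by disjoint cubes of side $\rho$. Apply the Leibniz rule and (a) to the union of the stencils based in each cube. ∎

Lower bounds on partition functions will be built from
$$Y_Q=\int\mathbf 1\{\varphi\in[0,1]\text{ on }\partial Q\}\,e^{-H^Q}d\nu_Q .$$

**Lemma 2.** *Let $D$ be finite and let $\psi:\mathbb Z^d\to\mathbb R$ satisfy $\psi(D)\subset I$. Let $\mathcal B$ be a family of disjoint cubes of side $n$ in $D$ on which $\psi=0$, and put $D'=D\setminus\bigcup\mathcal B$. Take $\psi$ as boundary condition outside $D$. Then the integral of $e^{-H_D}d\nu_D$ over the configurations with $\varphi-\psi\in[0,1]$ on $D'$ and on every $\partial b$, $b\in\mathcal B$, is at least*
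$$\prod_{b\in\mathcal B}Y_b\cdot\exp\Big(-X(D')-C\Big[|D'|+|\mathcal B|n^{d-1}+\sum_{\square_x\cap D\ne\emptyset}e_x(\psi)\Big]\Big).$$

*Proof.* At most $C(|D'|+|\mathcal B|n^{d-1})$ stencils meet $D$ without lying in a cube of $\mathcal B$. On each of them $\varphi-\psi\in[0,1]$, so $U_x\le C(1+e_x(\psi))$. Each site of $D'$ contributes a mass of at least $e^{-X_x}$. ∎

For upper bounds we reserve part of the energy to anchor each height to its predecessors in the direction $\mathbf e=(1,0,\dots,0)$. Choose $c_1>0$ so small that
$$\tilde U_x=U_x-c_1|\nabla_1^m\varphi(x)|^p\ge e_x/(2c_0).$$
Define $\tilde H_D$ and $\tilde H^Q$ using $\tilde U$, and let $a_x=\exp(-c_1|\nabla_1^m\varphi(x-m\mathbf e)|^p)$. For a function $f\ge0$ of the heights in $D$, put
$$\|f\|_D=\sup_{\varphi\text{ outside }D}\int f\prod_{x\in D}a_x\,d\nu_D .$$
Suppose that $D$ is a disjoint union of boxes $b_i$. Integrating them in decreasing order of their smallest first coordinate gives
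$$\Big\|\prod_if_i\Big\|_D\le\prod_i\|f_i\|_{b_i},\qquad \|1\|_D\le e^{C|D|+X(D)}.\tag{3}$$
With $\pi_Q=e^{-\tilde H^Q}\prod_{x\in Q}a_x$, the definitions give
$$e^{-H_D}\le e^{-\tilde H_D}\prod_{x\in D}a_x,\qquad \pi_Q\le e^{-H^Q}.\tag{4}$$

Let $W_Q=\|e^{-\tilde H^Q}\|_Q$, and let $G_n$ be the same quantity for Lebesgue measure. A stencil that meets $Q$ without lying in it contains no site of $Q\setminus\partial Q$. Hence, for a cube of side $n$,
$$e^{-Cn^d-X(Q)}\le Y_Q\le e^{Cn^{d-1}}Z_Q,\qquad Z_Q\le W_Q\le e^{Cn^d+X(Q)}.\tag{5}$$
In particular,
$$w=\inf_nn^{-d}\,\mathbb E\log W_n,\qquad g=\inf_nn^{-d}\log G_n$$
are finite.

We say that positive random variables $\xi_n$ have *rate at most $\theta$* if $\mathbb E(n^{-d}\log\xi_n-\theta)_+\to0$. This property is preserved by finite sums.

**Lemma 3.** *The variables $W_n$ have rate at most $w$. Both $n^{-d}\log G_n$ and $n^{-d}\log Z_n^0$ converge to $g$. Consequently $F\le w-g$.*

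*Proof.* Tile a large cube by cubes of a fixed side and by single sites. Then (3) and the law of large numbers give the claims on $W_n$ and $G_n$. By (5), it remains to bound $Z_n^0$ from below.

We first show that, for $Q$ of side $n>m$ and $M=Cn^{d+m}$,
$$\int_{[-M,M]^Q}e^{-H^Q}d\varphi\ge G_n/4.\tag{6}$$
Fix heights outside $Q$ such that $\int\pi_Q\,d\varphi\ge G_n/2$. Under (B) we may take them to be zero, by Prékopa's theorem, because $\pi_Q$ is even and log-concave. We have $\int\pi_Q^{1/2}d\varphi\le e^{Cn^d}$ and $G_n\ge e^{-Cn^d}$. So the set $\{-\log\pi_Q\le C'n^d\}$ carries mass at least $G_n/4$ when $C'$ is large.

Under (B), summing the $m$-th differences along lines gives $|\varphi|\le M$ on this set. Under (A), $\varphi$ is within $M$ of a constant determined by the outside heights, which we subtract. Now (4) gives (6).

Under (B), fix the heights on $\partial Q$ in (6). By Prékopa's theorem, the remaining integral is at most $Z^0_{n-2m}$. Thus $Z^0_{n-2m}\ge(2M)^{-|\partial Q|}G_n/4$, which suffices.

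Under (A), let $\mathbb T$ have side $L\in2(n-1)\mathbb N$ and put $H_{\mathbb T}=\sum_{x\in\mathbb T}U_x$. Apply (2) to the uniform measure on $[-M,M]^{\mathbb T}$ and to $f=e^{-H^Q}$. Since $f^{\mathbb T}=e^{-H_{\mathbb T}}$, (6) yields
$$L^{-d}\log\int_{[-M,M]^{\mathbb T}}e^{-H_{\mathbb T}}d\varphi\ge g-\frac{C\log n}{n}.\tag{7}$$
For a cube of large side $N$, take the largest admissible $L\le N$. Cut the torus open and restrict the remaining heights to $[0,1]$. For fixed $n$ this costs a factor $e^{-O(N^{d-1})}$. Let $N\to\infty$, and then $n\to\infty$. ∎

### 2.1 Upper bound on the tails: proof of Theorem 1

#### 2.1.1 Coarse graining

Since $F>0$, Lemma 3 gives $w>g$. Set
$$\lambda=\min\{1/(4c_0),\,(w-g)/4\}.$$
Let $\ell_0$ and $K\ge1$ be the constants of Lemma 4 below, and let $\ell$ be a large multiple of $\ell_0$. Constants may depend on $\lambda,\ell_0,K$. Until the end of the proof of Proposition 1, and in Section 2.1.4, they do not depend on $\ell$.

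Partition $\mathbb Z^d$ into *cells* of side $\ell_0$ and into *blocks* of side $\ell$, both with a corner at the origin. A cell is *far* if $\varphi>1$ throughout it, or $\varphi<-1$ throughout it. A block is *loose* if more than half of its cells are far.

On a cell that is not far, $|\varphi|$ is at most $1$ plus the sum of $|\nabla\varphi|$ over the cell. For a block $b$ that is not loose, Lemma 1(a,b) therefore gives $N_b\le C(E_b+\ell^d+\ell^{-p}N_b)$. For large $\ell$ we can absorb the last term:
$$\sum_b|\varphi|^p\le C\ell^{mp}(E_b+\ell^d).\tag{8}$$
Let $q$ be a cube of side $n$ made of blocks, at most half of them loose. Then (8) and Lemma 1(b) give
$$\sum_q|\varphi|^p\le Cn^{mp}(E_q+n^d).\tag{9}$$

The *excess* of a cube $Q$ made of blocks is $\mathcal E(Q)=\sum_{b\subset Q}\mathcal E_b^Q$, where
$$\mathcal E^Q_b=\ell^d\,\mathbf 1\{b\text{ is loose}\}+\Big(\sum_{x\in b,\ \square_x\subset Q}e_x-K\ell^d\Big)_+ .$$
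It depends only on the heights in $Q$. Put
$$W_b^*=\|e^{-\tilde H^b+\lambda\mathcal E(b)}\|_b .$$
Since $\lambda E_b\le\tilde H^b$, we have $W_b\le W_b^*\le e^{C\ell^d+X(b)}$.

For $z\in\ell\mathbb Z^d$, let $Q_r=Q_r(z)$ be the lattice cube $z+[-r,r)^d$. We need three lemmas, which are proved in Section 2.1.4. The first says that rewarding the excess does not change the free energy.

**Lemma 4.** *One can choose $\ell_0$ and $K$ so that $\ell^{-d}\,\mathbb E\log W_b^*\to w$ as $\ell\to\infty$.*

**Lemma 5.** *We have $n^{-d}\,\mathbb E\log Y_n\to w$ as $n\to\infty$.*

**Lemma 6.** *There is $c_2>0$ with the following property. Let $k\ge1$ and $r\in128k\ell\mathbb N$, and suppose that $\mathcal E=\mathcal E(Q_{2r})\le c_2(r/k)^d$. Then there are a radius $s\in[r,3r/2]\cap\ell\mathbb N$, taken from a list of $k$ values independent of $\varphi$, and a function $\chi:\mathbb Z^d\to[0,1]$ equal to $1$ outside $Q_s$, such that $\psi=\chi\varphi$ satisfies*
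$$\sum_{\square_x\cap Q_s\ne\emptyset}e_x(\psi)+\ell^d\,\#\{b\subset Q_s:\psi\not\equiv0\text{ on }b\}\le C\big(\mathcal E/k+\ell r^{d-1}\big).$$

The induction closes because the cost in Lemma 6 is a small multiple of the excess, up to a surface term.

#### 2.1.2 From one scale to the next

Given $\delta\in(0,1]$, call $(z,r)$ *good* if $\mathcal E(Q_r(z))\le\delta r^d$. Let $A(z,r)$ be the event that $(z,2r)$ is good and $(z,r)$ is not.

**Proposition 1.** *There are $\delta,\ell,r_0$ and $c>0$ such that the following holds for all $z$ and all $r\in\mathcal R=\{2^ir_0:i\ge0\}$. There is a random variable $\Gamma(z,r)$, depending only on the substrate in $Q_{2r}(z)$, with $\mathbb E\Gamma(z,r)\le e^{-cr^d}$ and*
$$\mu_\Lambda\big(A(z,r)\mid\varphi\text{ outside }Q_{2r}(z)\big)\le\Gamma(z,r)\qquad\text{for every box }\Lambda .$$

*Proof.* Let $k\ge1$, let $\delta\le c_2(2k)^{-d}$, and let $r_0\in128k\ell\mathbb N$. Lemma 6 then applies on $A(z,r)$. Fix one of the $k$ radii $s$ and put $D=Q_s\cap\Lambda$. If $D$ is empty, $(z,r)$ is good, so assume it is not.

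Let $\mathcal B_0$ be the family of blocks that meet $D$ without lying in it. Since $D$ is a box, $|\mathcal B_0|\ell^d\le C\ell r^{d-1}$. Put
$$\hat X_b=\big(X(b)-(\mathbb EX_0+1)\ell^d\big)_+,\qquad \hat X=\sum_{b\subset Q_{2r}}\hat X_b .$$

*Upper bound.* Let $\mathcal I$ be the set of $x$ such that $\square_x$ meets $D$ but lies in no block contained in $D$. Since $\varphi=0$ outside $\Lambda$,
$$\mathcal E(Q_r)\le\sum_{b\subset D}\mathcal E(b)+\ell^d|\mathcal B_0|+\sum_{x\in\mathcal I}e_x .$$
Use $\lambda e_x\le\tilde U_x$ together with (3) and (4). For any heights outside $D$ that vanish off $\Lambda$, this gives
$$\int e^{\lambda\mathcal E(Q_r)-H_D}d\nu_D\le e^{C\ell r^{d-1}+\hat X}\prod_{b\subset D}W_b^*.\tag{10}$$

*Lower bound.* Suppose that $\varphi\in A(z,r)$ and that Lemma 6 selects $s$. The function $\psi$ takes values in $I$ and agrees with $\varphi$ outside $D$. Apply Lemma 2 with $\mathcal B$ the family of blocks in $D$ on which $\psi=0$. The other blocks meeting $D$ have total volume at most $C(\delta r^d/k+\ell r^{d-1})$, and each satisfies $Y_b\le e^{C\ell^d+X(b)}$. So the partition function in $D$ with boundary condition $\varphi$ satisfies
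$$Z_D^\varphi\ge\exp\Big(-C\Big[\frac{\delta r^d}k+\frac{r^d}\ell+\ell r^{d-1}\Big]-2\hat X\Big)\prod_{b\subset D}Y_b.\tag{11}$$

*Comparison.* The event that (11) holds depends only on the heights outside $D$. On this event, bound the conditional probability that $\mathcal E(Q_r)>\delta r^d$ by Markov's inequality and (10). Then sum over $s$. This proves the conditional bound of the proposition with
$$\Gamma=\min\Big\{1,\ k\exp\Big(-\lambda\delta r^d+C_1\Big[\frac{\delta r^d}k+\frac{r^d}\ell+\ell r^{d-1}\Big]+\sum_{b\subset Q_{2r}}\Delta_b\Big)\Big\},$$
where $\Delta_b=\log^+(W_b^*/Y_b)+3\hat X_b$.

The variables $\Delta_b$ are i.i.d., and they have an exponential moment because $0\le\Delta_b\le C\ell^d+5X(b)$. By (5), $\log^+(W_b^*/Y_b)\le\log(W_b^*/Y_b)+C\ell^{d-1}$. Lemmas 4 and 5 and the law of large numbers thus give $\mathbb E\Delta_b=o(\ell^d)$.

Now choose the parameters in the following order:

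1. $k\ge8C_1/\lambda$;
2. $\delta=\min\{1,c_2(2k)^{-d}\}$;
3. $\ell$ so large that $C_1/\ell\le\lambda\delta/8$ and $(4/\ell)^d\,\mathbb E\Delta_b\le\lambda\delta/16$;
4. $r_0$ so large that $C_1\ell/r_0\le\lambda\delta/8$.

By Cramér's bound, $\sum_b\Delta_b\le\lambda\delta r^d/8$ outside an event of probability at most $e^{-cr^d}$. When this inequality holds, $\Gamma\le ke^{-\lambda\delta r^d/2}$. Enlarging $r_0$ finishes the proof. ∎

#### 2.1.3 Summation over scales

The parameters are now fixed. If $(z,r)$ is good, then $E_{Q_r}\le Cr^d$ and at most half of the blocks of $Q_r$ are loose. By (9) and Lemma 1(c),
$$\max_{Q_r(z)}|\varphi|^p\le C\kappa(r)r^d.\tag{12}$$
For large $t$, the right-hand side is less than $t^p$ whenever $r\le c_3R(t)$, with $c_3$ a small constant. Let $r_1$ be the largest such $r$ in $\mathcal R$, and let $z_x\in\ell\mathbb Z^d$ be the corner of the block containing $x$.

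If $|\varphi_x|\ge t$, then $(z_x,r_1)$ is not good. On the other hand, $(z_x,r)$ is good for all large $r$, because $\varphi$ has finite support. Hence $A(z_x,r_x)$ occurs for some $r_x\in\mathcal R$ with $r_x\ge r_1$.

Suppose this happens for every $x\in S$. Among the cubes $Q_{2r_x}(z_x)$, select disjoint ones greedily in decreasing order of size, and denote the selected pairs by $(z_i,\rho_i)$. The cubes $Q_{6\rho_i}(z_i)$ cover $S$, and $R(t)\le C\rho_i$. Therefore
$$\sum_i\rho_i^d\ge c\,|S^{R(t)}|.\tag{13}$$

Fix a family of such pairs with disjoint cubes. Each $A(z_i,\rho_i)$ depends only on the heights in its own cube. By successive conditioning, their intersection has $\mu_\Lambda$-probability at most $\prod_i\Gamma(z_i,\rho_i)$. This bound does not depend on $\Lambda$, and its factors are independent.

Sum over all families satisfying (13), whose centers are distinct elements of $\{z_x:x\in S\}$. The expectation in Theorem 1 is then at most
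$$\sum_{\text{families}}\prod_ie^{-c\rho_i^d}\le e^{-c'|S^{R(t)}|}\Big(1+\sum_{r\in\mathcal R,\ r\ge r_1}e^{-cr^d/2}\Big)^{|S|}.$$
For large $t$, the last factor is at most $e^{c'|S|/2}$. This proves Theorem 1, given Lemmas 4–6.

#### 2.1.4 Proofs of the three lemmas

*Proof of Lemma 4.* Since $W_b^*\ge W_b$, it is enough to show that $W_b^*$ has rate at most $w$. We have
$$e^{\lambda\mathcal E(b)}\le1+e^{\lambda(1-K)\ell^d+\lambda E_b}+e^{-\lambda\ell^d}\prod_{q\subset b}e^{4\lambda\ell_0^d\mathbf 1\{q\text{ is far}\}},$$
where $q$ runs over cells.

The first term contributes $W_b$ to $W_b^*$. By (3), the second contributes at most $\exp((\lambda-\lambda K+C)\ell^d+X(b))$, with $C$ independent of $K$. This has rate at most $w$ if $K$ is large.

On a far cell, $\nu_q$ is at most Lebesgue measure, or at most $e^{\zeta(q)}$ times Lebesgue measure. By (3), the third term therefore contributes at most $e^{-\lambda\ell^d}\prod_qV_q$, where
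$$V_q=W_q+e^{4\lambda\ell_0^d}\,G_{\ell_0}\big(1+e^{\zeta(q)}\big).$$
Since $g+4\lambda\le w$ and $\mathbb E\zeta_0\le0$, the variables $V_q$ have rate at most $w$ as $\ell_0\to\infty$. Fix $\ell_0$ so that $\mathbb E\log V_q\le(w+\lambda)\ell_0^d$. By the law of large numbers, $e^{-\lambda\ell^d}\prod_qV_q$ has rate at most $w$ as $\ell\to\infty$. ∎

*Proof of Lemma 5.* The upper bound follows from (5) and Lemma 3. For the lower bound, fix $k\ge16$ and a large $\ell$. Let $Q$ be a cube of blocks with large side $n\in k^2\ell\mathbb N$. Put $\rho=n/k$ and $n'=n/k^2$.

*The excess is typically small.* Let $\Theta=\log(\prod_{b\subset Q}W_b^*/W_Q)$, which is nonnegative by (3). Lemma 4 gives $\mathbb E\Theta\le\varepsilon_\ell n^d$, where $\varepsilon_\ell\to0$. So the event $\Omega=\{\Theta\le\lambda n'^d/4\}$ fails with probability at most $4k^{2d}\varepsilon_\ell/\lambda$.

Choose heights outside $Q$ with $\int\pi_Q\,d\nu_Q\ge W_Q/2$. As in (10), $\int e^{\lambda\mathcal E(Q)}\pi_Q\,d\nu_Q\le e^\Theta W_Q$. Let $\mathcal G=\{\mathcal E(Q)\le n'^d/2\}$. On $\Omega$, Markov's inequality and (4) give
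$$\int_{\mathcal G}e^{-H^Q}d\nu_Q\ge W_Q/4.\tag{14}$$

*Such configurations can be cut off.* Let $\varphi\in\mathcal G$. Then $E_Q\le Cn^d$, and (9) applies to each cube of a tiling of $Q$ with side $n'$. Hence $\rho^{-mp}\sum_Q|\varphi|^p\le Cn^d/k$.

Let $D$ be the outer layer of $Q$ of width $4\rho$, and let $Q^-=Q\setminus D$. Take a $\rho$-cutoff $\chi$ equal to $1$ on $Q^-$ and to $0$ outside $(Q^-)^\rho$. The stencils in $Q$ based in its outer layer of width $7\rho$ have total energy at most $CKn^d/k+\mathcal E(Q)$. By Lemma 1(d),
$$\sum_{\square_x\cap D\ne\emptyset}e_x(\chi\varphi)\le Cn^d/k.$$
Apply Lemma 2 with $\mathcal B=\emptyset$. With the heights on $Q^-$ fixed to those of $\varphi$, it gives
$$\int\mathbf 1\{\text{heights on }\partial Q\text{ lie in }[0,1]\}\,e^{-(H^Q-H^{Q^-})}d\nu_D\ge e^{-Cn^d/k-X(D)}.\tag{15}$$

Without the indicator, this integral is at most $e^{Cn^d/k+X(D)}$, whatever the heights on $Q^-$. To see this, add the sites of $D$ to $Q^-$ one face layer at a time. Each new site ends an axis-parallel segment of $m+1$ sites whose other sites are already present. The difference $H^Q-H^{Q^-}$ dominates a constant times the sum of the $p$-th powers of the $m$-th differences along these segments. Integrating in reverse order gives the bound.

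Together with (14) and (15), this shows that $W_Q\le4e^{Cn^d/k+2X(D)}Y_Q$ on $\Omega$. Off $\Omega$, (5) gives $\log(W_Q/Y_Q)\le Cn^d+2X(Q)$. By the Cauchy–Schwarz inequality,
$$\limsup_nn^{-d}\,\mathbb E\log Y_n\ge w-C/k-C(k^{2d}\varepsilon_\ell)^{1/2}.$$
Letting $\ell\to\infty$ and then $k\to\infty$ shows that this upper limit is at least $w$.

Finally, Lemma 2 with $\psi=0$ gives
$$\mathbb E\log Y_L\ge\lfloor L/n\rfloor^d\,\mathbb E\log Y_n-C(L^d/n+nL^{d-1}).$$
So the lower limit is also at least $w$. ∎

*Proof of Lemma 6.* Write $\mathcal E_b=\mathcal E_b^{Q_{2r}}$ and $\rho=r/(16k)$. Every block $b\subset Q_{2r-\ell}$ satisfies the first inequality below. If $b$ is not loose, it also satisfies the second, by (8):
$$\sum_{x\in b}e_x(\varphi)\le K\ell^d+\mathcal E_b,\qquad \ell^{-mp}\sum_b|\varphi|^p\le C(\ell^d+\mathcal E_b).\tag{16}$$

*Splitting the field.* Let $A$ be the union of the loose blocks of $Q_{2r}$, so that $|A^{8\ell}|\le C\mathcal E$. Take an $\ell$-cutoff $\chi_1$ equal to $1$ on $A^{4\ell}$ and to $0$ outside $A^{5\ell}$. Put $u=\chi_1\varphi$ and $v=\varphi-u$.

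Let $T$ be the set of $x\in Q_{2r-8\ell}$ such that $\chi_1$ is neither identically $0$ nor identically $1$ on $\square_x$. Then $T^{2\ell}\subset A^{8\ell}\setminus A$. Use Lemma 1(d) on $T$, the equality $e_x(u)=e_x(\varphi)$ where $\chi_1\equiv1$, and (16). This gives
$$\sum_{x\in Q_{2r-8\ell}}e_x(u)\le C\mathcal E .$$
If $c_2$ is small, $u$ has at most $\rho^d/2$ nonzero values. Lemma 1(b), applied to a tiling of $Q_{2r-\rho}$ by cubes of side $\rho$, then gives
$$\rho^{-mp}\sum_{Q_{2r-\rho}}|u|^p\le C\mathcal E .$$

*Choosing a shell.* Among the $k$ disjoint shells
$$\Sigma_j=Q_{r+8(j+1)\rho}\setminus Q_{r+8j\rho},\qquad 0\le j<k,$$
there is therefore one with
$$\sum_{x\in\Sigma_j}\big(e_x(u)+\rho^{-mp}|u_x|^p\big)+|A^{5\ell}\cap\Sigma_j|+\sum_{b\subset\Sigma_j}\mathcal E_b\le C\mathcal E/k.\tag{17}$$
Put $s=r+(8j+5)\rho$. Take a $\rho$-cutoff $\chi_2$ vanishing on $Q_{s-\rho}$ and an $\ell$-cutoff $\chi_3$ vanishing on $Q_{s-\ell}$, both equal to $1$ outside $Q_s$. Define
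$$\psi=\chi_2u+\chi_3v .$$
Then $\psi=\chi\varphi$ with $\chi=\chi_2\chi_1+\chi_3(1-\chi_1)\in[0,1]$, and $\chi=1$ outside $Q_s$.

*Estimating the cost.* By Lemma 1(d) and (17), the energy of $\chi_2u$ on the stencils meeting $Q_s$ is at most $C\mathcal E/k$.

For $\chi_3v$, Lemma 1(d) involves only the layer $Q_{s+3\ell}\setminus Q_{s-4\ell}\subset\Sigma_j$, whose volume is at most $C\ell r^{d-1}$. There $v$ vanishes on loose blocks, $|v|\le|\varphi|$, and $e_x(v)\le C(e_x(\varphi)+e_x(u))$. By (16) and (17), the energy of $\chi_3v$ is at most $C(\ell r^{d-1}+\mathcal E/k)$.

Finally, a block of $Q_s$ on which $\psi\not\equiv0$ lies in $Q_s\setminus Q_{s-\ell}$ or in $A^{5\ell}\cap\Sigma_j$. The volume of these blocks obeys the same bound. ∎

### 2.2 Lower bound on the tails: proof of Theorem 2

Let $r$ be the smallest element of $\mathcal R$ with $r\ge R(t)$. For large $t$, the quantities $\kappa(r)r^d$ and $t^p$ are comparable. Put $D=Q_r(z_x)$, which lies in $\Lambda$ by assumption. If $(z_x,2r)$ is not good, then $A(z_x,r')$ occurs for some $r'\ge2r$ in $\mathcal R$. By Proposition 1, therefore,
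$$\mathbb E\,\mu_\Lambda\big((z_x,2r)\text{ is good}\big)\ge\tfrac12 .$$
On this event, $E_{Q_{2r}}\le Cr^d$ and, by (12), $|\varphi_x|\le Ct$.

There is a function $f\ge0$ supported in $D$ with $f(x)=1$ and $\sum_ye_y(f)\le C/\kappa(r)$:

* for $mp<d$, take the indicator of $x$;
* for $mp>d$, take a cutoff on a scale of order $r$;
* for $mp=d$, take the average of $J\asymp\log r$ cutoffs, the $j$-th falling from $1$ to $0$ between distances $2^j$ and $2^{j+1}$ from $x$. Their energies are bounded and their transition regions have bounded overlap, so the average has energy at most $CJ^{1-p}$.

The function $\psi=\varphi+(t+|\varphi_x|)f$ takes values in $I$, agrees with $\varphi$ outside $D$, and satisfies $\psi_x\ge t$. Its energy on the stencils meeting $D$ is at most $Cr^d$.

Apply Lemma 2 with $\mathcal B=\emptyset$, and bound the partition function in $D$ by (3) and (4). Given the heights of such a $\varphi$ outside $D$, the height at $x$ is then at least $t$ with probability at least $e^{-Cr^d-2X(D)}$. Since $X(D)\le Cr^d$ with probability at least $3/4$, we obtain
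$$\mathbb E\,\mu_\Lambda(\varphi_x\ge t)\ge\tfrac14e^{-Cr^d}.$$
∎

### 2.3 Weak pinning: proof of Theorem 3

We show that confining the field on scale $\ell$ costs $O(\ell^{-2}\log\ell)$ per site, while the contacts then gain at least $c/\ell$. To have a probability measure to which (2) applies, we first wrap the heights around a circle.

#### 2.3.1 A model on the circle

Let $\ell$ be large and even. Put $n=\ell^2+1$, take $M$ as in (6), and let $P=\ell^2M$. On the torus $\mathbb T$ of side $L\in2\ell^2\mathbb N$, consider heights in $\mathbb R/P\mathbb Z$.

If the heights in a unit cube have a real lift of oscillation at most $2M$, give the cube the weight $e^{-U}$ of that lift. Otherwise give it weight $0$. The lift is unique up to a common shift, so the weight is well defined. Let $Z^\circ$ and $\langle\cdot\rangle$ be the resulting partition function and probability measure. By (7),
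$$L^{-d}\log Z^\circ\ge g-C\ell^{-2}\log\ell.\tag{18}$$

Let $\Phi=\sum_{x\sim y}\operatorname{dist}(\varphi_x,\varphi_y)^p$. By (1), the weight of a configuration is at most $e^{-2c\Phi}$. Integration along a spanning tree gives $\langle e^{c\Phi}\rangle\le Pe^{CL^d}$. For large $L$, Jensen's inequality and translation invariance yield
$$\langle\operatorname{dist}(\varphi_x,\varphi_y)\rangle\le C|x-y|,\tag{19}$$
with $C$ independent of $\ell$.

Let $O$ be the set of sites with all coordinates odd. Given $B>1$, let $\eta_x$ be the indicator that $\varphi_x\in[-1,1]$ and that $\varphi_y\in[-B,B]$ for all $y$ at distance $1$ from $x$. Let $\mathcal A=\{\varphi_0\in[-B\ell,B\ell]\}$ and $Q=\{0,\dots,\ell\}^d$.

By rotation invariance, each height is uniform and independent of the increments. Hence $\langle\mathbf 1_{\mathcal A}\rangle=2B\ell/P$. By (19) and Markov's inequality, we can fix $B$ independent of $\ell$ so that $\langle\eta_x\mathbf 1_{\mathcal A}\rangle\ge1/P$ for all $x\in O\cap Q$.

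For $\theta>0$, put $f=\mathbf 1_{\mathcal A}\exp(\theta\sum_{x\in O\cap Q}\eta_x)$. Jensen's inequality, conditionally on $\mathcal A$, gives
$$\log\langle f\rangle\ge\frac{\theta(\ell/2)^d}{2B\ell}-C\log\ell .$$

Where $f^{\mathbb T}$ and the weight are both nonzero, every height lies within $B\ell+2M\ell<P/4$ of $0$. Such configurations are real-valued configurations with weight $e^{-H_{\mathbb T}}$. By (2) and (18),
$$L^{-d}\log\int_{[-P,P]^{\mathbb T}}e^{-H_{\mathbb T}+\theta\sum_{x\in O}\eta_x}d\varphi\ge g+\frac{c\theta}\ell-\frac{C\log\ell}{\ell^2}.\tag{20}$$

#### 2.3.2 Return to the pinned field

When $\eta_x=1$, the energy of the unit cubes containing $x$ lies between $0$ and a constant depending on $B$. Put $\theta_x=\log(1+c_4\gamma_x([-1,1]))$, with $c_4>0$ small in terms of that constant. Then, for all values of the other heights,
$$\int_{-P}^Pe^{-H_{\mathbb T}+\theta_x\eta_x}d\varphi_x\le\int_{-P}^Pe^{-H_{\mathbb T}}\,\nu_x(d\varphi_x).$$
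For distinct $x,x'\in O$, the variable $\eta_{x'}$ does not depend on $\varphi_x$. We may therefore apply this inequality successively at all sites of $O$. At the other sites we use $dt\le\nu_x$.

Take $\theta=\mathbb E\theta_x\in(0,\infty)$. The logarithm of the integral is convex in $(\theta_x)_{x\in O}$, so
$$\mathbb E\log\int_{[-P,P]^{\mathbb T}}e^{-H_{\mathbb T}}d\nu_{\mathbb T}\ge\log\int_{[-P,P]^{\mathbb T}}e^{-H_{\mathbb T}+\theta\sum_{x\in O}\eta_x}d\varphi .$$
Cutting the torus open changes the energy of these configurations by at most $CP^pL^{d-1}$. Letting $L\to\infty$, (20) and Lemma 3 give
$$F\ge\frac{c\theta}{\ell}-\frac{C\log\ell}{\ell^2},$$
which is positive for large $\ell$. ∎
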